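\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\Eh}{\widehat{\E}}
\newcommand{\Yh}{\widehat{Y}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title[Fast oscillations in random networks]{On fast oscillations in random networks of integrate-and-fire neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brunel and Hakim predicted in 1999 that a randomly connected inhibitory network can oscillate much faster than its neurons fire, while each neuron fires irregularly. We prove this for the network itself, on a frozen random graph with any diverging mean degree, when the firing rate of a cell is exponential in its potential. The transition is sharp: the oscillation is present if and only if the product of the external drive and the synaptic delay exceeds $\pi/2$. This follows from a mean-field theorem for strongly coupled networks which does not assume that the balanced state is stable. On the fast time scale the population rates follow a delayed Lotka--Volterra system. On the time scale of the cells, the oscillation turns into a random reset in a McKean--Vlasov equation with self-consistent Gaussian input.
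\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Strongly Coupled Integrate and Fire Networks}
We consider $N$ inhibitory neurons on a directed random graph with mean in-degree $K$, drawn once and for all. The potential of neuron $i$ evolves according to
\begin{equation}\label{eqintro}
\diff X_i(t)=\big(I\sqrt K-X_i(t)\big)\diff t-\frac{J}{\sqrt K}\sum_{j=1}^N A_{ij}\diff Z_j\Big(t-\frac{d}{\sqrt K}\Big)-X_i(t-)\diff Z_i(t),
\end{equation}
where
\begin{itemize}
\item the $A_{ij}$ are independent Bernoulli variables with parameter $K/N$;
\item $Z_i(t)$ counts the spikes of neuron $i$, which occur at rate $\lambda e^{X_i(t-)}$;
\item $I$, $J$, $\lambda$ are positive constants and $d\geq0$.
\end{itemize}
The scaling of the drive and of the weights is that of van Vreeswijk and Sompolinsky~\cite{vVS}. Drive and inhibition are both of order $\sqrt K$, and they cancel only if the mean firing rate is $r=I/J$.

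This can happen in two ways. The population rate may stay close to $r$, which is the \emph{asynchronous} state. It may also oscillate rapidly around $r$, with only a small fraction of the cells firing in each cycle. The second regime is called \emph{synchronous irregular}, or sparsely synchronized. Brunel and Hakim~\cite{BH,Brunel} discovered it through a diffusion approximation and simulations. The problem addressed here is to prove that it occurs in a random network, to locate its onset, and to describe the neurons in this regime.

\subsection{Brief overview of the literature}
The rigorous work on this question has concentrated on the Fokker--Planck equation of~\cite{BH}, in which the effect of the frozen graph is replaced by white noise; see the survey of Carrillo and Roux~\cite{CR}. Ikeda et al.~\cite{IRSS} construct periodic solutions of a delay equation formally derived from it. C\'aceres et al.~\cite{CCR} prove linear instability for strong inhibition and long delays, and Rieutord and Salort~\cite{RS} study the large-delay limit. Oscillations are also known for mean-field limits with weights of order $1/N$, see Ditlevsen and L\"ocherbach~\cite{DL} and Cormier et al.~\cite{CTV}. There is no frozen disorder in these limits, and the frequency does not grow with the network.

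For weights of order $1/\sqrt N$, Pfaffelhuber et al.~\cite{PRS}, Stiefel~\cite{Stiefel} and Erny~\cite{Erny} treat point processes with centered weights. The closest results to ours are those of MacLaurin and Vilanova~\cite{MV1,MV2}. They derive the limit of all-to-all networks, without reset, in which the cancellation is produced by the dynamics. Their theorems hold as long as the balanced state is linearly stable. They leave open what happens otherwise, and point out that it is not clear how this hypothesis could be weakened. The synchronous irregular state lies in this unstable range. We know of no earlier proof of its existence in a randomly connected network.

Our starting point is the idea of Robert and Touboul~\cite{RT}: if the threshold is replaced by a state-dependent Poisson rate, the reset keeps a superlinear firing function under control, and a mean-field limit follows from tightness and uniqueness. They use it in moment estimates, for weights of order $1/N$ redrawn at each spike and under a smallness condition. Lemma~\ref{reset} below is a pathwise form of the same mechanism, which bounds the likelihood of a spike train with no condition on the coupling.

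Several other ideas are borrowed. Averaging a Girsanov density over the weights goes back to Ben Arous and Guionnet~\cite{BAG}; see~\cite{DLZ,Touboul} for non-Gaussian weights. Fast variables are handled with occupation measures, as in Kurtz~\cite{Kurtz}, and with pseudo-orbits, as in Bena\"im and Hirsch~\cite{BeH}. At a heuristic level, self-consistent Gaussian inputs for spiking networks appear in~\cite{Lerchner}, Lotka--Volterra equations for exponential neurons in~\cite{CaR}, and the linear analysis of the onset of fast oscillations in~\cite{BH,BHa}.

\subsection{Summary of the results}
The limit theorem is proved for any finite number of populations, excitatory or inhibitory. We describe it here for Equation~\eqref{eqintro}, with $K\to\infty$ at an arbitrary speed and $K\leq N$.

\medskip\noindent{\bf Finite Networks}\\
After averaging over the graph, the density of the spike trains is a product with one factor for each neuron. Weighting each neuron by the inverse of its factor produces exactly uncorrelated variables. This gives a law of large numbers which remains valid when every spike is marked by the current value of the common input, however fast that input varies.

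\medskip\noindent{\bf Large Networks}\\
Write the population rate as
\[
\frac1N\sum_{i=1}^N\lambda e^{X_i(t)}=re^{q^N(t)}.
\]
On the time scale $1/\sqrt K$, the process $q^N$ follows the equation $Q'(s)=I(1-e^{Q(s-d)})$. On the time scale $1$, the processes $X_i-q^N$ become independent copies of a neuron with Gaussian input whose reset value is \emph{random}. This value records the phase of the oscillation at which the spike occurred.

\medskip\noindent{\bf Oscillating States}\\
If $Id\leq\pi/2$, the population rate converges to $r$. If $Id>\pi/2$, it follows a non-constant periodic profile, with a frequency of order $\sqrt K$, throughout any time interval $[\delta,T]$. Each neuron still fires a number of spikes of order one. This is Theorem~\ref{ThOsc}. It covers all values of $I$, $J$, $\lambda$, $d$ and all initial laws with bounded support.

The exponential form of the firing function is used in an essential way, and the hard threshold of~\cite{BH} is not treated. We also do not study the slow drift of the phase.

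\medskip\noindent{\bf Outline of the paper}\\
Section~\ref{sec:bio} gives the biological context and Section~\ref{sec:model} the general model. Finite networks are studied in Section~\ref{sec:finite} and the limiting process in Section~\ref{sec:MKV}. The convergence is proved in Section~\ref{sec:MF} and the transition in Section~\ref{sec:osc}.

\section{Biological background}\label{sec:bio}
Field potentials in the cortex and the hippocampus show rhythms between about 40 and 200 Hz. Many of the cells recorded during these episodes fire at much lower rates, skip most cycles and have irregular spike trains; see the review~\cite{BH08}. Such a rhythm cannot be explained by the locking of cells that fire once per cycle. The mechanism proposed in~\cite{BH} is delayed inhibition. An excess of activity produces an excess of inhibition one delay later, hence a deficit of activity, and so on. The period is then set by the synapses, whose latency is short compared with the membrane time constant.

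The exponential firing function is the usual choice in escape noise models, see Gerstner~\cite{Gerstner}, and it has been fitted to cortical neurons by Jolivet et al.~\cite{Jolivet}. Our unit of time is the membrane time constant. Our unit of potential is the depolarization that multiplies the firing rate by $e$.

\section{Stochastic Model}\label{sec:model}
There are $P$ populations of $N$ neurons each, and $i\in\alpha$ means that neuron $i$ belongs to population $\alpha$. Let $\kappa=\kappa_N>0$, $d\geq0$ and $D=d/\kappa$. For $i\in\alpha$,
\begin{equation}\label{SDE}
X_i(t)=x_i+\int_0^t\big(\kappa I_\alpha-X_i(s)\big)\diff s+\sum_jJ_{ij}Z_j(t-D)-\int_{(0,t]}X_i(s-)\diff Z_i(s).
\end{equation}
The counting processes $Z_i$ vanish for $t\leq0$, have no common jumps, and have intensities $\lambda_\alpha e^{X_i(t-)}$ with $\lambda_\alpha>0$. The sum includes $j=i$. We call $(x_i,(J_{ij})_j)$ the \emph{row} of neuron $i$. The probability $\P$ governs both the rows and the spikes.

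Vectors have the maximum norm, and $\|f\|_t=\sup_{0\leq s\leq t}|f(s)|$. The modulus of continuity of $f$ on $[0,T]$ is $\omega_\delta(f)$. A sequence of processes is $C$-tight if it is tight in the Skorohod space and its limit points are continuous.

\medskip\noindent{\bf Assumptions SC}
\begin{enumerate}
\item[(a)] Strong Coupling.\\
{\em One has $\kappa\to\infty$ and $\kappa=O(\sqrt N)$. The $J_{ij}$ are independent. For $i\in\alpha$ and $j\in\beta$, the law of $J_{ij}$ depends only on $(N,\alpha,\beta)$, and}
\[
|J_{ij}|\leq\eps_N\to0,\qquad N\E(J_{ij})=\kappa w_{\alpha\beta},\qquad N\operatorname{Var}(J_{ij})\to\sigma_{\alpha\beta}^2.
\]
\item[(b)] Balance.\\
{\em The matrix $w$ is invertible and $r=-w^{-1}I$ has positive coordinates.}
\item[(c)] Initial Conditions.\\
{\em The $x_i$ are independent of each other and of the weights. For $i\in\alpha$ their law is a fixed distribution $m_\alpha$ with bounded support.}
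\end{enumerate}
The last assumption concerns the delayed Lotka--Volterra system, written in logarithmic coordinates:
\begin{equation}\label{LV}
Q'(s)=\Psi(Q(s-d)),\qquad \Psi_\alpha(q)=\sum_\beta w_{\alpha\beta}r_\beta\big(e^{q_\beta}-1\big).
\end{equation}
The state of a solution at time $s$ is its \emph{segment} $Q(s+\cdot)\in C([-d,0],\R^P)$. A compact invariant set of segments is \emph{asymptotically stable} if the solutions starting close to it remain close to it and converge to it. From now on, $Q$ is the solution which corresponds to a silent past:
\[
Q_\alpha(s)=-\infty\ \text{ for } s<0,\qquad Q_\alpha(0)=\log\Big(\frac{\lambda_\alpha}{r_\alpha}\int e^x\,m_\alpha(\diff x)\Big).
\]
\begin{enumerate}
\item[(d)] Fast Attractor.\\
{\em The solution $Q$ is global, and its segments converge to an asymptotically stable compact invariant set $\Gamma$.}
\end{enumerate}
Nothing is assumed about the stability of the equilibrium $0$, and the motion on $\Gamma$ may be periodic or chaotic. For Equation~\eqref{eqintro}, Assumption~(d) always holds; see Section~\ref{sec:osc}. A \emph{trajectory of $\Gamma$} is a solution of~\eqref{LV} whose segments lie in $\Gamma$. We set
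\[
q_*=1+\max\Big(\sup_{s\geq0}|Q(s)|,\ \sup_{\phi\in\Gamma}\|\phi\|_\infty\Big),\qquad B=e^{q_*}\max(1,\lambda_1,\dots,\lambda_P).
\]
Assumptions~(SC) are in force in Sections~\ref{sec:model} to~\ref{sec:MF}.

\subsection*{Evolution Equations}
Define $\Zb$, $q^N$ and the local martingale $M^N$ by
\begin{gather*}
\Zb_\alpha(t)=\frac1N\sum_{i\in\alpha}Z_i(t),\qquad r_\alpha e^{q^N_\alpha(t)}=\frac1N\sum_{i\in\alpha}\lambda_\alpha e^{X_i(t)},\\
M^N_\alpha(t)=\kappa\Big(\Zb_\alpha(t)-r_\alpha\int_0^te^{q^N_\alpha(s)}\diff s\Big),
\end{gather*}
with $q^N=-\infty$ and $M^N=0$ at negative times. Let $\xi_{ij}=J_{ij}-\E(J_{ij})$. The input of neuron $i\in\alpha$ is the sum of a common part $U^N_\alpha$ and a private part $Y_i$, where
\begin{align}
U^N(t)&=\kappa w\big(\Zb(t-D)-rt\big)=\kappa\int_0^t\Psi\big(q^N(s-D)\big)\diff s+wM^N(t-D),\label{UN}\\
Y_i(t)&=x_i+\sum_j\xi_{ij}Z_j(t-D).\notag
\end{align}

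\subsection*{A neuron with a prescribed input}
A \emph{marked train} is a finite set $\zeta=\{(t_k,q_k)\}$ with $0<t_1<\dots<t_n$ and $q_k\in\R$. Its number of spikes up to time $t$ is $\zeta(t)$. An unmarked train is given the marks $0$. For a c\`adl\`ag function $H$, let $X=X[\zeta,H]$ be the solution of
\begin{equation}\label{neuron}
X(t)=H(t)-\int_0^tX(s)\diff s-\sum_{t_k\leq t}\big(X(t_k-)+q_k\big).
\end{equation}
When $H$ is continuous, the $k$th spike resets $X$ to $-q_k$. Equation~\eqref{SDE} reads $X_i=X[Z_i,U^N_\alpha+Y_i]$.

The \emph{filtered} input is $h(t)=H(t)-\int_0^te^{-(t-s)}H(s)\diff s$, so that $H(t)=h(t)+\int_0^th(s)\diff s$. One has $X=h$ before $t_1$. If $t_k$ is the last spike in $(0,t]$, then
\begin{equation}\label{explicit}
X(t)=h(t)-e^{-(t-t_k)}\big(h(t_k-)+q_k\big).
\end{equation}
In particular,
\begin{equation}\label{four}
\|X\|_t\leq4\|H\|_t+\max_k|q_k|.
\end{equation}
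For a neuron of population $\alpha$, the likelihood of $\zeta$ is
\[
L_t(\zeta,H)=\Big(\prod_{t_k\leq t}\lambda_\alpha e^{X(t_k-)}\Big)\exp\Big(\int_0^t\big(1-\lambda_\alpha e^{X(s)}\big)\diff s\Big).
\]
The population will always be clear from the context. Without the reset, the product could be of order $\exp(n\|h\|_t)$. The reset removes the factor $n$.

\begin{lemma}[Reset Bound]\label{reset}
If the marks lie in $[-q_*,q_*]$, then
\[
L_t(\zeta,H)\leq e^tB^{\zeta(t)}\exp\big((1+t)\|h^+\|_t\big).
\]
If moreover $t>0$ is not a spike time, then
\[
L_t(\zeta,H)\,\lambda_\alpha e^{X(t-)}\leq e^tB^{\zeta(t)+1}\exp\big(h(t-)+t\|h^+\|_t\big).
\]
\end{lemma}
\begin{proof}
If $n=\zeta(t)\geq1$, Relation~\eqref{explicit} gives
\begin{align*}
\sum_{k=1}^nX(t_k-)&=h(t_n-)+\sum_{k<n}\big(1-e^{-(t_{k+1}-t_k)}\big)h(t_k-)-\sum_{k<n}e^{-(t_{k+1}-t_k)}q_k\\
&\leq h(t_n-)+t\|h^+\|_t+nq_*.
\end{align*}
This proves the first bound, which is trivial for $n=0$. For the second, apply the same inequality after adding a spike at time $t$.
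\end{proof}

Let $(\nu_t)$ be a measurable family of probability distributions on $[-q_*,q_*]$, and let $\pi_\nu$ be the law of the Poisson process with intensity $\diff t\,\nu_t(\diff q)$. Under $\pi_\nu$, the process $(L_t(\cdot,H))$ is a local martingale. By Lemma~\ref{reset} it is dominated on bounded intervals by an integrable variable, so it is a martingale. By Girsanov's theorem~\cite[Chapter~III]{JS}, $L_T(\cdot,H)\,\pi_\nu$ is the law on $[0,T]$ of a neuron which fires at rate $\lambda_\alpha e^{X(t-)}$ and draws the mark of a spike at time $t$ from $\nu_t$.

\section{Finite Networks}\label{sec:finite}

\subsection{The Product Formula}
Fix $T>0$. Under a reference probability $\P_0$, let the rows have their prescribed law and let the $Z_i$ be independent Poisson processes with rate $1$, independent of the rows. The rows are known at time $0$. For $i\in\alpha$, put $L_i(t)=L_t(Z_i,U_\alpha^N+Y_i)$.

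Any product of distinct $L_i$'s is a $\P_0$-local martingale, because the trains have no common jumps. By Lemma~\ref{reset} it is bounded on $[0,T]$ by $\exp(C_N(1+\sum_jZ_j(T)))$ for some constant $C_N$, so it is a martingale. Hence the network does not explode, and up to any stopping time $S\leq T$ the density of $\P$ with respect to $\P_0$ is $\prod_iL_i(S)$.

Let $R>P$ be a constant, to be chosen in Section~\ref{sec:MF}. Put $W^N(t)=\kappa(\Zb(t)-rt)$ and
\[
\tau=\tau_N=T\wedge\inf\Big\{t\geq0:\ |W^N(t)|\geq R\ \text{ or }\ \frac1N\sum_je^{Z_j(t)}\geq R\Big\}.
\]
Both $\tau$ and $U^N$ are functions of the spike trains alone. \emph{Until the end of Section~\ref{sec:MF}, except in the statement of Theorem~\ref{ThMF}, the processes $U^N$, $Y_i$, $X_i$, $q^N$ and $M^N$ are stopped at $\tau$.} Constants $C$ may depend on $T$ and $R$ but not on $N$, and $N$ is taken large enough. Spikes occur one at a time, so that almost surely, for $0\leq s\leq t\leq\tau$,
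\begin{equation}\label{stopped}
\|U^N\|_T\leq C,\qquad\frac1N\sum_je^{Z_j(\tau)}\leq eR,\qquad|\Zb(t)-\Zb(s)|\leq C\Big(t-s+\frac1\kappa\Big).
\end{equation}

Take an independent copy of the row of a neuron of population $\alpha$, with initial value $\hat x$ and centered weights $\hat\xi_j$, and set
\[
\Yh^N_\alpha(t)=\hat x+\sum_j\hat\xi_jZ_j(t\wedge\tau-D).
\]
The expectation over this copy alone is denoted by $\Eh$. For $\theta\leq T$ and an unmarked train $z$, define
\[
\ell_\alpha(z)=\Eh\Big(L_{\theta\wedge\tau}\big(z,U^N_\alpha+\Yh^N_\alpha\big)\Big),\qquad \ell_i=\ell_\alpha(Z_i)\ \text{ for } i\in\alpha.
\]
Let $\mathcal G$ be the $\sigma$-field of the spike trains up to the stopping time $\theta\wedge\tau$. Given the trains, $L_i$ depends only on row $i$. This has two consequences.
\begin{itemize}
\item On $\mathcal G$, the density of $\P$ with respect to $\P_0$ is $\prod_i\ell_i$.
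\item Under $\P$ the rows are independent given $\mathcal G$, and row $i$ has density $L_i(\theta\wedge\tau)/\ell_i$ with respect to its original law.
\end{itemize}

\subsection{Estimates for the private inputs}
For $0<\delta\leq1$, put $a_N(\delta)=(\delta+1/\kappa)^{1/2}+\eps_N^2$.

\begin{lemma}\label{fresh}
For every $\gamma>0$ there is a constant $C_\gamma$ such that, for large $N$, almost surely,
\[
\Eh\big(e^{\gamma\|\Yh^N_\alpha\|_T}\big)\leq C_\gamma\qquad\text{and}\qquad\Eh\big(\omega_\delta(\Yh^N_\alpha)^4\big)\leq Ca_N(\delta).
\]
\end{lemma}
\begin{proof}
We use Lemma~\ref{chain} of the Appendix with $f_j(t)=Z_j(t\wedge\tau-D)$ and $n_j=f_j(T)$. One has $|\hat\xi_j|\leq2\eps_N$ and $\Eh(\hat\xi_j^2)\leq C/N$. By~\eqref{stopped} and~\eqref{max4}, $\Eh\|\Yh^N_\alpha\|_T\leq C$. When $8\gamma\eps_N\leq1$, the sum in~\eqref{maxexp} is at most $CN^{-1}\sum_je^{n_j}\leq C$. This gives the first bound.

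Cut $[0,T]$ into intervals of length $\delta$, the last one possibly shorter, and let $n_{jk}$ be the increment of $f_j$ on the $k$th interval. Applying~\eqref{max4} on each of them,
\begin{align*}
\Eh\big(\omega_\delta(\Yh^N_\alpha)^4\big)&\leq C\sum_k\Big[\Big(\frac1N\sum_jn_{jk}^2\Big)^2+\frac{\eps_N^2}N\sum_jn_{jk}^4\Big]\\
&\leq C\Big(\max_k\frac1N\sum_jn_{jk}^2\Big)\frac1N\sum_jn_j^2+C\frac{\eps_N^2}{N}\sum_jn_j^4.
\end{align*}
Since $(\sum_jn_{jk}^2)^2\leq\sum_jn_{jk}\sum_jn_j^3$, the second bound follows from~\eqref{stopped}.
\end{proof}

\begin{proposition}\label{moments}
For every $\gamma>0$, for large $N$ and all $i$,
\[
\E\big(e^{\gamma(Z_i(\tau)+\|Y_i\|_T)}\big)\leq C_\gamma\qquad\text{and}\qquad\E\big(\omega_\delta(Y_i)^2\big)\leq Ca_N(\delta)^{1/2}.
\]
\end{proposition}
\begin{proof}
Let $\phi\geq0$ be a function of a path. Integrating over row $i$ first,
\[
\E\big(e^{\gamma Z_i(\tau)}\phi(Y_i)\big)=\E_0\Big(\prod_{j\neq i}L_j(\tau)\;e^{\gamma Z_i(\tau)}\,\Eh\big[\phi(\Yh^N_\alpha)L_\tau(Z_i,U^N_\alpha+\Yh^N_\alpha)\big]\Big).
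\]
By Lemmas~\ref{reset} and~\ref{fresh} and the Cauchy--Schwarz inequality, the inner expectation is at most $CB^{Z_i(T)}\Eh(\phi(\Yh^N_\alpha)^2)^{1/2}$. Lemma~\ref{fresh} bounds the last factor deterministically for $\phi=e^{\gamma\|\cdot\|_T}$ and for $\phi=\omega_\delta^2$. Under the probability $\prod_{j\neq i}L_j(\tau)\,\P_0$, the train $Z_i$ still has intensity $1$. It is therefore a Poisson process, and $Z_i(T)$ has all its exponential moments.
\end{proof}

\subsection{A Weighted Law of Large Numbers}
For $i\in\alpha$, let $\check Z_i$ be the train $Z_i$ up to time $\theta\wedge\tau$, in which a spike at time $s$ carries the mark $U^N_\alpha(s-)$. It is $\mathcal G$-measurable.

\begin{proposition}\label{LLN}
Let $g:[0,T]\times\R\to(0,1]$ be continuous, and let $F$ be a bounded measurable function of a marked train and a path on $[0,\theta]$. The variables
\begin{gather}
\frac1N\sum_{i\in\alpha}\frac1{\ell_i}\prod_{(s,u)\in\check Z_i}g(s,u)-\exp\Big(\int_0^{\theta\wedge\tau}\big(g(s,U^N_\alpha(s))-1\big)\diff s\Big),\label{LLN1}\\
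\frac1N\sum_{i\in\alpha}\Big(F(\check Z_i,Y_i)-\frac1{\ell_i}\Eh\big[F(\check Z_i,\Yh^N_\alpha)L_{\theta\wedge\tau}(Z_i,U^N_\alpha+\Yh^N_\alpha)\big]\Big)\label{LLN2}
\end{gather}
have second moments $O(1/N)$.
\end{proposition}
\begin{proof}
Given $\mathcal G$, the terms of~\eqref{LLN2} are independent, centered and bounded. For~\eqref{LLN1}, put
\[
\mathcal E_i=\Big(\prod_{(s,u)\in\check Z_i}g(s,u)\Big)\exp\Big(\int_0^{\theta\wedge\tau}\big(1-g(s,U^N_\alpha(s))\big)\diff s\Big)\leq e^T.
\]
This is the likelihood at time $\theta\wedge\tau$ of the predictable intensity $g(s,U^N_\alpha(s-))$ for neuron $i$. A product of likelihoods of distinct neurons is again a dominated local martingale under $\P_0$. Hence, for $i\neq j$ in $\alpha$,
\[
\E\Big(\frac{\mathcal E_i\mathcal E_j}{\ell_i\ell_j}\Big)=\E_0\Big(\mathcal E_i\mathcal E_j\prod_{k\neq i,j}\ell_k\Big)=\E_0\Big(\mathcal E_i\mathcal E_j\prod_{k\neq i,j}L_k(\theta\wedge\tau)\Big)=1,
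\]
and in the same way $\E(\mathcal E_i/\ell_i)=1$. The variables $\mathcal E_i/\ell_i$ are thus uncorrelated.

By Lemma~\ref{fresh}, $\|U^N_\alpha+\Yh^N_\alpha\|_T\leq C$ with probability at least $1/2$ over the independent row. Relation~\eqref{four} then gives $1/\ell_i\leq C^{1+Z_i(\tau)}$, so the variances are bounded by Proposition~\ref{moments}. Therefore $N^{-1}\sum_{i\in\alpha}\mathcal E_i/\ell_i-1$ has second moment $O(1/N)$. The variable~\eqref{LLN1} is its product with a factor in $(0,1]$.
\end{proof}

\section{Analysis of the McKean--Vlasov process}\label{sec:MKV}
Let $\nu=(\nu_{\alpha,t})$ be a measurable family of probability distributions on $[-q_*,q_*]$. A \emph{McKean--Vlasov process with reset law $\nu$} on $[0,\theta]$ consists, for each population $\alpha$, of
\begin{itemize}
\item a deterministic continuous function $U_\alpha$;
\item a process $Y_\alpha=x_\alpha+G_\alpha$, where $x_\alpha$ has law $m_\alpha$ and $G_\alpha$ is an independent continuous centered Gaussian process;
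\item a marked train $Z_\alpha$ whose law given $Y_\alpha$ is $L_\theta(\cdot,U_\alpha+Y_\alpha)\,\pi_{\nu_\alpha}$, together with the potential $X_\alpha=X[Z_\alpha,U_\alpha+Y_\alpha]$.
\end{itemize}
These objects must satisfy, for $s,t\leq\theta$,
\begin{equation}\label{MKV}
\E\big(Z_\alpha(t)\big)=r_\alpha t,\qquad\E\big(G_\alpha(s)G_\alpha(t)\big)=\sum_\beta\sigma_{\alpha\beta}^2\E\big(Z_\beta(s)Z_\beta(t)\big).
\end{equation}
Thus $\diff X_\alpha=-X_\alpha\diff t+\diff U_\alpha+\diff G_\alpha$ between spikes. Spikes occur at rate $\lambda_\alpha e^{X_\alpha}$, and a spike at time $t$ resets the potential to $-q$, where $q$ has law $\nu_{\alpha,t}$. The function $U_\alpha$ is an unknown, determined by the first constraint in~\eqref{MKV}.

By Lemma~\ref{reset} and Fernique's theorem, $Z_\alpha(\theta)$ has all its exponential moments. By~\eqref{four} and the absence of fixed spike times, $t\mapsto\E(e^{X_\alpha(t)})$ is continuous. The first constraint is therefore equivalent to
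\begin{equation}\label{rate}
\lambda_\alpha\E\big(e^{X_\alpha(t)}\big)=r_\alpha,\qquad0\leq t\leq\theta.
\end{equation}

\begin{lemma}[A Priori Bounds]\label{apriori}
There is a constant $R_0$, depending on $T$ and on the parameters of the model but not on $\nu$, such that every McKean--Vlasov process on an interval $[0,\theta]$ with $0<\theta\leq T$ satisfies
\[
\|U\|_\theta\leq R_0\qquad\text{and}\qquad\sum_\alpha\E\big(e^{Z_\alpha(\theta)}\big)\leq R_0.
\]
\end{lemma}
\begin{proof}
Let $u_\alpha$ and $y_\alpha$ be the filtered versions of $U_\alpha$ and $Y_\alpha$, and set
\[
\bar u=\max_\alpha\|u_\alpha^+\|_\theta,\qquad\bar z=\max_\alpha\E\big(Z_\alpha(\theta)^2\big)^{1/2}.
\]
The variance of an increment of $G_\alpha$ is at most the corresponding increment of $\sum_\beta\sigma_{\alpha\beta}^2\E(Z_\beta(t)^2)$. Lemma~\ref{chain} gives a constant $c_1$ such that
\begin{equation}\label{subg}
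\E\exp\Big(\frac{\|y_\alpha\|_\theta^2}{c_1^2(1+\bar z)^2}\Big)\leq2,\quad\text{and hence}\quad\E\big(\|y_\alpha\|_\theta^2\big)^{1/2}\leq c_1(1+\bar z).
\end{equation}

We first bound $\bar u$ in terms of $\bar z$. Let $\delta=1/(4|r|)$ and $t\leq\theta$. By~\eqref{MKV}, \eqref{rate}, \eqref{subg} and Markov's inequality, each of the events
\[
\{Z_\alpha\text{ has no spike in }(t-\delta,t]\},\quad\{\lambda_\alpha e^{X_\alpha(t)}\leq4r_\alpha\},\quad\{\|y_\alpha\|_\theta\leq2c_1(1+\bar z)\}
\]
has probability at least $3/4$. They have a common point, at which~\eqref{explicit} yields the deterministic inequality
\[
u_\alpha(t)\leq\log(4r_\alpha/\lambda_\alpha)+q_*+4c_1(1+\bar z)+\sup_{0\leq s\leq t-\delta}u_\alpha^+(s).
\]
The supremum is $0$ if $t<\delta$. After at most $1+T/\delta$ iterations we obtain $\bar u\leq c_2(1+\bar z)$.

Conversely, Lemma~\ref{reset} gives, for every $\gamma>0$,
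\begin{equation}\label{expZ}
\E\big(e^{\gamma Z_\alpha(\theta)}\,\big|\,Y_\alpha\big)\leq\exp\big((1+T)(\bar u+\|y_\alpha\|_\theta)+BTe^\gamma\big).
\end{equation}
Let $\Xi$ be $\gamma Z_\alpha(\theta)$ minus the exponent on the right. Then $\E(e^\Xi)\leq1$, so $\E((\Xi^+)^2)\leq2$. Taking $L^2$ norms,
\[
\gamma\bar z\leq(1+T)(c_1+c_2)(1+\bar z)+BTe^\gamma+2.
\]
The choice $\gamma=1+(1+T)(c_1+c_2)$ bounds $\bar z$, and then $\bar u$. Relations~\eqref{subg} and~\eqref{expZ} now bound $\E(e^{Z_\alpha(\theta)})$.

Finally, by~\eqref{rate} and the second part of Lemma~\ref{reset}, for $0<t\leq\theta$,
\[
r_\alpha\leq Be^{BT}e^{u_\alpha(t)+T\bar u}\,\E\big(e^{(1+T)\|y_\alpha\|_\theta}\big).
\]
This bounds $u_\alpha$ from below. We conclude with $U_\alpha(t)=u_\alpha(t)+\int_0^tu_\alpha(s)\diff s$.
\end{proof}

\begin{theorem}[Uniqueness of the McKean--Vlasov Process]\label{ThUniq}
Two McKean--Vlasov processes on $[0,\theta]$ with the same reset law have the same function $U$ and the same distribution.
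\end{theorem}
\begin{proof}
Denote the second process by a star. Let $\Delta_1(t)=\|U-U^*\|_t$, and let $\Delta_2(t)$ be the largest difference between the covariance functions of $G_\alpha$ and $G^*_\alpha$, over $[0,t]^2$ and over $\alpha$. Put $\Delta=\Delta_1+\Delta_2$.

Fix a population and drop its index. Take $x$, $G$, $G^*$ independent and, for $\eps\in[0,1]$, set
\[
H_\eps=x+\eps U+(1-\eps)U^*+\sqrt\eps\,G+\sqrt{1-\eps}\,G^*.
\]
Let $F$ be a $C^2$ function on $C([0,t])$ which is bounded, with its first two differentials, by $Ce^{C\|H\|_t}$. If $\widehat G$ and $\widehat G^*$ are further independent copies, the Gaussian interpolation formula reads
\begin{multline}\label{interp}
\frac{\diff}{\diff\eps}\E F(H_\eps)=\E\big(F'(H_\eps)[U-U^*]\big)\\+\frac12\E\big(F''(H_\eps)[\widehat G,\widehat G]-F''(H_\eps)[\widehat G^*,\widehat G^*]\big).
\end{multline}
It follows from the finite-dimensional formula by piecewise linear approximation and Fernique's theorem.

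Fix a marked train $\zeta$. The map $H\mapsto X[\zeta,H]$ is affine. Its linear part $X^0$ satisfies $\|X^0[\phi]\|_s\leq4\|\phi\|_s$. With
\[
\mathcal A(\phi)=\sum_{t_k\leq t}X^0[\phi](t_k-)-\int_0^t\lambda e^{X(s)}X^0[\phi](s)\diff s,
\]
the differentials of $H\mapsto L_t(\zeta,H)$ are
\[
L_t'[\phi]=L_t\,\mathcal A(\phi),\qquad L_t''[\phi,\phi]=L_t\Big(\mathcal A(\phi)^2-\int_0^t\lambda e^{X(s)}X^0[\phi](s)^2\diff s\Big).
\]
When $\widehat G$ is replaced by $\widehat G^*$, the covariance of $X^0[\widehat G]$ at times $s$ and $s'$ changes by at most $16\Delta_2(s\vee s')\leq16(\Delta_2(s)+\Delta_2(s'))$. The same holds for left limits. Formula~\eqref{interp}, Lemma~\ref{reset} and~\eqref{four} then give
\[
\Big|\frac{\diff}{\diff\eps}\E L_t(\zeta,H_\eps)\Big|\leq C^{1+\zeta(t)}\mathcal I_t(\zeta),\qquad\mathcal I_t(\zeta)=\sum_{t_k\leq t}\Delta(t_k)+\int_0^t\Delta(s)\diff s.
\]
Under $\pi_\nu$ the spike times are uniform given their number. For any constant $C$, the integral of $C^{\zeta(t)}\mathcal I_t(\zeta)$ is therefore at most a constant times $\int_0^t\Delta(s)\diff s$. Multiplying by $\zeta(s)\zeta(s')$ with $s,s'\leq t$, and integrating in $\zeta$ and $\eps$, we obtain from~\eqref{MKV}
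\begin{equation}\label{D2}
\Delta_2(t)\leq C\int_0^t\Delta(s)\diff s.
\end{equation}

Now take $F=L_t\,\lambda e^{X(t)}$. Its differentials have the same form, with $F$ in place of $L_t$ and $\mathcal A(\phi)+X^0[\phi](t)$ in place of $\mathcal A(\phi)$. For $\phi=U-U^*$, Equation~\eqref{neuron} gives $|X^0[\phi](t)-\phi(t)|\leq4\mathcal I_t(\zeta)$. Hence $f(\eps)=\int\E F(H_\eps)\,\pi_\nu(\diff\zeta)$ satisfies
\[
\big|f'(\eps)-(U(t)-U^*(t))f(\eps)\big|\leq C\Big(\Delta_2(t)+\int_0^t\Delta(s)\diff s\Big).
\]
By~\eqref{rate}, $f(0)=f(1)$. By~\eqref{four}, $f(\eps)\geq\lambda e^{-q_*}\E(e^{-4\|H_\eps\|_\theta})$, which is bounded below uniformly in $\eps$. Integrating in $\eps$ and using~\eqref{D2}, we get $\Delta(t)\leq C\int_0^t\Delta(s)\diff s$. Since $\Delta$ is bounded, it vanishes.
\end{proof}

For the reset laws produced by the network, existence will follow from the next section.

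\section{Mean-Field Asymptotics}\label{sec:MF}
Two random measures describe population $\alpha$. The first is the occupation measure of the fast variable, on $[0,T]\times\R$. The second is the empirical distribution of the neurons with the common oscillation subtracted, on the Skorohod space $\mathcal D([0,T],\R^2)$:
\[
\Pi^N_\alpha(\diff t,\diff q)=\diff t\,\delta_{q^N_\alpha(t)}(\diff q),\qquad\Lambda^N_\alpha=\frac1N\sum_{i\in\alpha}\delta_{(Z_i,\,X_i-q^N_\alpha)}.
\]

\subsection{Tightness of the slow variables}
The processes $U^N$ and $q^N$ need not be tight, but their difference $\Ub^N=U^N-q^N$ is.

\begin{proposition}\label{tight}
The sequences $(\Ub^N)$ and $(M^N)$ are $C$-tight.
\end{proposition}
\begin{proof}
For $i\in\alpha$ put $V_i=X_i-U^N_\alpha$, so that
\[
\Phi_\alpha(t):=e^{-\Ub^N_\alpha(t)}=\frac{\lambda_\alpha}{r_\alpha N}\sum_{i\in\alpha}e^{V_i(t)}.
\]
By~\eqref{four} and~\eqref{stopped}, $\|X_i\|_T$ and $\|V_i\|_T$ are at most $C+4\|Y_i\|_T$. Proposition~\ref{moments}, with Jensen's inequality for the lower bound, shows that the supremum of $\Phi_\alpha$ and that of $1/\Phi_\alpha$ are tight.

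Between two spikes of neuron $i$ one has $\diff V_i=\diff Y_i-X_i\diff t$. Hence, for $s\leq t\leq\tau$ with $t-s\leq\delta\leq1$,
\[
\big|e^{V_i(t)}-e^{V_i(s)}\big|\leq Ce^{5\|Y_i\|_T}\big(\omega_\delta(Y_i)+\delta+\mathbf 1_{\{Z_i(t)>Z_i(s)\}}\big).
\]
The Cauchy--Schwarz inequality and~\eqref{stopped} give
\[
\omega_\delta(\Phi_\alpha)^2\leq C\Big(\frac1N\sum_{i\in\alpha}e^{10\|Y_i\|_T}\Big)\Big(\frac1N\sum_{i\in\alpha}\omega_\delta(Y_i)^2+\delta+\frac1\kappa\Big).
\]
By Proposition~\ref{moments}, $(\Ub^N)$ is $C$-tight. In particular $\|q^N\|_T$ is tight.

The previsible increasing process of $M^N_\alpha$ is $\kappa^2N^{-1}r_\alpha\int_0^{t\wedge\tau}e^{q_\alpha^N(s)}\diff s$. Its Lipschitz constant is tight because $\kappa^2=O(N)$. The jumps of $M^N$ have size $\kappa/N\to0$. Thus $(M^N)$ is $C$-tight, by~\cite[Theorem~VI.4.13 and Proposition~VI.3.26]{JS}.
\end{proof}

\subsection{Identification of the limit}

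\begin{theorem}[Mean-Field Convergence]\label{ThMF}
Under Assumptions~(SC), the following statements hold for the network~\eqref{SDE} and every $T>0$.
\begin{enumerate}
\item There is a constant $R$ such that $\P\big(\sup_{t\leq T}|\Zb(t)-rt|\leq R/\kappa\big)\to1$.
\item For all $\delta,S>0$, with $p$ ranging over the trajectories of $\Gamma$,
\[
\sup_{\delta\leq t\leq T}\ \inf_p\ \sup_{0\leq s\leq S}\big|q^N(t+s/\kappa)-p(s)\big|\longrightarrow0\quad\text{in probability}.
\]
\item The sequence $(\Pi^N,\Lambda^N)$ is tight. Every limit point $(\Pi,\Lambda)$ has almost surely the following form: $\Pi_\alpha=\diff t\,\mu_{\alpha,t}(\diff q)$, the measures
\[
\nu_{\alpha,t}(\diff q)=e^q\mu_{\alpha,t}(\diff q)
\]
are probability distributions on $[-q_*,q_*]$, and $\Lambda_\alpha$ is the law of $(Z_\alpha,X_\alpha)$ for the unique McKean--Vlasov process with reset law $\nu$.
\item Suppose that $\Gamma$ is the orbit of a periodic or constant solution $p$. Then $\mu_{\alpha,t}$ is the law of $p_\alpha$ at a uniformly distributed phase, and $\Lambda^N$ converges in probability to a deterministic limit.
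\end{enumerate}
\end{theorem}
\begin{proof}
Take $R_0\geq\max(P,q_*)$ as in Lemma~\ref{apriori}, and choose
\begin{equation}\label{choiceR}
R>\max\Big(R_0,\ \|w^{-1}\|\big(R_0+(1+T)q_*\big)+d|r|e^{q_*}\Big).
\end{equation}
Let $\Theta$ be any countable dense subset of $(0,T)$. We show that $\P(\tau_N=T)\to1$ and prove the statements on $[0,\theta]$ for $\theta\in\Theta$. This is enough, since $T$ and $\Theta$ are arbitrary.

\medskip\noindent{\em Step 1. Reduction to a deterministic argument.}
Marked trains are viewed as finite point measures, with the weak topology. For each $\theta\in\Theta$ we fix countably many test functions in Proposition~\ref{LLN}. The functions $g$ include $1$ and are dense for locally uniform convergence. The functions $F$ are of the form $F_0\mathbf 1_{\{\text{at most $n$ spikes}\}}$, where $n\geq0$ and $F_0$ ranges over a countable convergence-determining class of bounded continuous functions containing $1$.

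We use Propositions~\ref{moments}, \ref{LLN} and~\ref{tight} and Skorohod's representation theorem. Any subsequence has a further subsequence along which the networks can be realized on one probability space so that, almost surely:
\begin{itemize}
\item $\tau_N\to\tau_\infty$, $\Pi^N\to\Pi$ and $q^N(0)\to Q(0)$;
\item $\Ub^N$ and $M^N$ converge uniformly to continuous functions $\Ub$ and $M$;
\item $N^{-1}\sum_je^{2Z_j(\tau_N)}$ stays bounded;
\item the chosen variables~\eqref{LLN1} and~\eqref{LLN2} tend to $0$.
\end{itemize}
We fix such a realization and write $\Pi_\alpha=\diff t\,\mu_{\alpha,t}(\diff q)$.

\medskip\noindent{\em Step 2. The fast motion.}
By~\eqref{UN}, the function $v(s)=q^N(s/\kappa)$ satisfies Equation~\eqref{pseudo} of the Appendix on $[0,\kappa\tau_N]$, with
\[
\eta(s)=wM^N\big((s-d)/\kappa\big)-\Ub^N(s/\kappa)-Q(0).
\]
Here $\eta(0)=q^N(0)-Q(0)\to0$, and the oscillation of $\eta$ on intervals of length $1$ tends to $0$ uniformly. Lemma~\ref{shadow} gives statement~(2) up to time $\tau_N$. It also gives $\|q^N\|_T\leq q_*$ for large $N$. Consequently, uniformly on $[0,T]$,
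\[
\Ut^N_\alpha(t):=\Ub^N_\alpha(t)-\int_0^tq^N_\alpha(s)\diff s\longrightarrow U_\alpha(t):=\Ub_\alpha(t)-\int_0^t\!\!\int q\,\mu_{\alpha,s}(\diff q)\diff s.
\]
For $t\leq\tau_N$ one has
\[
r_\alpha\int_0^t\big(e^{q^N_\alpha(s)}-1\big)\diff s=\frac{W^N_\alpha(t)-M^N_\alpha(t)}\kappa\longrightarrow0.
\]
So $\nu_{\alpha,t}=e^q\mu_{\alpha,t}$ is a probability distribution for almost every $t<\tau_\infty$. Moreover $e^{q^N_\alpha}\to1$ in the weak-$*$ topology of $L^\infty(0,\theta)$ for $\theta<\tau_\infty$.

\medskip\noindent{\em Step 3. The averaged likelihood.}
Fix $\theta\in\Theta$ with $\theta<\tau_\infty$, if there is one. By Lemma~\ref{fresh}, the laws of the $\Yh^N_\alpha$ over the independent row are $C$-tight. Extract a subsequence along which they converge for every $\alpha$. Their covariances converge too, by uniform integrability. Since $\sum_j\Eh(\hat\xi_j^4)Z_j(\tau_N)^4\leq C\eps_N^2$, Lyapunov's central limit theorem shows that the limit is $Y_\alpha=x_\alpha+G_\alpha$, with $G_\alpha$ continuous, centered, Gaussian and independent of $x_\alpha$.

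Let $z$ be an unmarked train on $[0,\theta]$, and let $\zeta$ be the same train with the marks $q_k=q^N_\alpha(t_k-)$. Subtracting $q^N_\alpha$ in Equation~\eqref{neuron} gives, for any path $Y$, the exact identity
\begin{equation}\label{frame}
X[z,U^N_\alpha+Y]-q^N_\alpha=X[\zeta,\Ut^N_\alpha+Y]=:\widetilde X.
\end{equation}
This is the origin of the random reset. It follows that
\begin{equation}\label{Lframe}
L_\theta(z,U^N_\alpha+Y)=\Big(\prod_ke^{q_k}\lambda_\alpha e^{\widetilde X(t_k-)}\Big)\exp\Big(\theta-\int_0^\theta\lambda_\alpha e^{q^N_\alpha(s)}e^{\widetilde X(s)}\diff s\Big).
\end{equation}

Let $\iota$ be the homeomorphism of the space of marked trains which replaces each point $(s,u)$ by $(s,u-\Ub_\alpha(s))$. Consider trains $z_N$ whose versions $\check z_N$, marked by $U^N_\alpha(\cdot-)$, converge to a marked train $\check z$ with distinct times in $(0,\theta)$. Their versions marked by $q^N_\alpha(\cdot-)$ then converge to $\zeta=\iota(\check z)=\{(t_k,q_k)\}$.

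If $Y^N$ converges uniformly to a continuous path $Y$, then by~\eqref{explicit} the corresponding functions $\widetilde X$ converge boundedly to $X[\zeta,U_\alpha+Y]$ outside the spike times. Their left limits at the spikes converge as well. Because $e^{q^N_\alpha}\to1$ weakly-$*$, the expression~\eqref{Lframe} tends to $e^{\sum_kq_k}L_\theta(\zeta,U_\alpha+Y)$. Lemmas~\ref{reset} and~\ref{fresh} provide uniform integrability. For each of our functions $F$ we thus get
\begin{equation}\label{limL}
\Eh\big[F(\check z_N,\Yh^N_\alpha)L_\theta(z_N,U^N_\alpha+\Yh^N_\alpha)\big]\longrightarrow e^{\sum_kq_k}\,\E\big[F(\check z,Y_\alpha)L_\theta(\zeta,U_\alpha+Y_\alpha)\big].
\end{equation}
By the same lemmas, the left side is bounded uniformly in $N$ and in the train, since $F$ vanishes on trains with more than $n$ spikes.

\medskip\noindent{\em Step 4. The empirical distribution.}
The marks of the $\check Z_i$ are bounded. By~\eqref{LLN1}, the measures
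\[
\frac1N\sum_{i\in\alpha}\frac1{\ell_i}\,\delta_{\check Z_i}
\]
have masses tending to $1$, and their Laplace functionals converge to that of the Poisson process with intensity $\lim_N\diff t\,\delta_{U^N_\alpha(t)}$. They therefore converge weakly to the law of this process, whose image by $\iota$ is $\pi_{\mu_\alpha}$. Its times are almost surely distinct and in $(0,\theta)$.

We integrate~\eqref{limL} against these measures, by the extended continuous mapping theorem~\cite[Theorem~1.11.1]{vdVW}, and use~\eqref{LLN2}. Since $e^{\sum_kq_k}\pi_{\mu_\alpha}=\pi_{\nu_\alpha}$,
\[
\frac1N\sum_{i\in\alpha}F(\check Z_i,Y_i)\longrightarrow\int\E\big[F(\iota^{-1}(\zeta),Y_\alpha)L_\theta(\zeta,U_\alpha+Y_\alpha)\big]\,\pi_{\nu_\alpha}(\diff\zeta).
\]
The right side defines a probability distribution, so the restriction on the number of spikes can be removed. Let $\zeta_i$ be the train $Z_i$ marked by $q^N_\alpha(\cdot-)$. Its marks are uniformly close to those of $\iota(\check Z_i)$. Hence the empirical distribution of the $(\zeta_i,Y_i)$ converges to the law of a pair $(Z_\alpha,Y_\alpha)$ in which $Z_\alpha$ has conditional law $L_\theta(\cdot,U_\alpha+Y_\alpha)\pi_{\nu_\alpha}$.

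The limit has no fixed spike times, and the spike counts are uniformly integrable to every power by~\eqref{stopped}. Therefore $\E(Z_\alpha(t))=\lim\Zb_\alpha(t)=r_\alpha t$, and
\[
\E\big(G_\alpha(s)G_\alpha(t)\big)=\lim_N\sum_j\Eh(\hat\xi_j^2)Z_j(s-D)Z_j(t-D)=\sum_\beta\sigma^2_{\alpha\beta}\E\big(Z_\beta(s)Z_\beta(t)\big).
\]
We have obtained a McKean--Vlasov process on $[0,\theta]$ with reset law $\nu$. By Theorem~\ref{ThUniq}, it does not depend on the subsequence extracted in Step~3, so that extraction was unnecessary.

By~\eqref{frame}, $X_i-q^N_\alpha=X[\zeta_i,\Ut^N_\alpha+Y_i]$. By~\eqref{explicit}, the map $(\zeta,H)\mapsto(\zeta(\cdot),X[\zeta,H])$ is continuous for the Skorohod topology at every point where $H$ is continuous and the spike times are distinct and interior. So $\Lambda^N_\alpha$, restricted to $[0,\theta]$, converges to the law of $(Z_\alpha,X_\alpha)$.

\medskip\noindent{\em Step 5. Removal of the stopping time.}
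If $\tau_\infty>0$, Lemma~\ref{apriori} and the continuity of $U$ give $|U(\tau_\infty)|\leq R_0$. This also holds if $\tau_\infty=0$, because $U(0)=-Q(0)$. For $t\leq\tau_N$,
\[
W^N(t)=w^{-1}\Big(\Ut^N(t)+q^N(t)+\int_0^tq^N(s)\diff s\Big)+\kappa\big(\Zb(t)-\Zb(t-D)\big).
\]
The last term has norm at most $d|r|e^{q_*}+\omega_D(M^N)$. By~\eqref{choiceR}, $|W^N(\tau_N)|<R$ for large $N$.

For $\theta\leq\tau_N$, the Cauchy--Schwarz inequality and~\eqref{stopped} give
\[
\frac1N\sum_je^{Z_j(\tau_N)}\leq\frac1N\sum_je^{Z_j(\theta)}+C\Big(\frac1N\sum_je^{2Z_j(\tau_N)}\Big)^{1/2}\Big(\tau_N-\theta+\frac1\kappa\Big)^{1/2}.
\]
If $\theta\in\Theta$ and $\theta<\tau_\infty$, the first term on the right converges to $\sum_\alpha\E(e^{Z_\alpha(\theta)})\leq R_0$. If $\theta=0$, it equals $P\leq R_0$. Let $\theta$ increase to $\tau_\infty$, or take $\theta=0$ when $\tau_\infty=0$. In both cases the upper limit of the left side is at most $R_0<R$.

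Neither threshold in the definition of $\tau_N$ is reached, so $\tau_N=T$ for large $N$. The initial subsequence was arbitrary. Hence $\P(\tau_N=T)\to1$, and statements (1), (2) and (3) follow.

For (4), cut the time axis into intervals whose length is $1/\kappa$ times a period of $p$, and apply (2) on each of them. This identifies $\Pi$, and $\Lambda$ is then determined by Theorem~\ref{ThUniq}.
\end{proof}

\section{Analysis of the Oscillating States}\label{sec:osc}
We return to the inhibitory network~\eqref{eqintro}. We assume that $K\to\infty$, that $K/N\to c\in[0,1]$, and that the initial potentials are i.i.d., independent of the graph, with a fixed law of bounded support. Assumptions (SC-a), (SC-b) and (SC-c) hold with
\[
P=1,\qquad\kappa=\sqrt K,\qquad w=-J,\qquad\sigma^2=J^2(1-c),\qquad r=I/J.
\]

\subsection{The transition}
For $d>0$, the function $y(s)=Q(d\cdot s)$ solves
\begin{equation}\label{Wright}
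y'(s)=-a\big(e^{y(s-1)}-1\big),\qquad a=Id.
\end{equation}
This is Wright's equation for the unknown $e^y-1$. We use the following published results. Those of~\cite{vdBJ} and~\cite{Jaquette} have computer-assisted proofs.
\begin{enumerate}
\item[(W1)] If $0<a\leq\pi/2$, every solution tends to $0$ (van den Berg and Jaquette~\cite{vdBJ}). The solution $0$ is also stable. For $a<\pi/2$ this follows by linearization. For $a=\pi/2$ it holds because the first Lyapunov coefficient is negative (Chow and Mallet-Paret~\cite{CMP}).
\item[(W2)] If $a>\pi/2$, there is, up to translation, exactly one slowly oscillating periodic solution, that is, one whose successive zeros are more than $1$ apart. Existence is due to Jones~\cite{Jones}, and the proof of uniqueness was completed by Jaquette~\cite{Jaquette}.
\item[(W3)] If $a>\pi/2$, the plane of $(y(s),y(s-1))$ contains an asymptotically stable annulus bounded by two slowly oscillating periodic orbits, which may coincide. It attracts every solution whose initial segment has at most one zero and changes sign there if this zero is interior (Kaplan and Yorke~\cite{KY}).
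\end{enumerate}

\begin{theorem}[Transition to Fast Oscillations]\label{ThOsc}
Let $\rho^N(t)=N^{-1}\sum_i\lambda e^{X_i(t)}$ be the population rate of the network~\eqref{eqintro}, and let $0<\delta<T$.
\begin{enumerate}
\item If $Id\leq\pi/2$, then $\sup_{\delta\leq t\leq T}|\rho^N(t)-r|\to0$ in probability. In this case put $p=0$ and $\varpi=1$.
\item If $Id>\pi/2$, let $p$ be the slowly oscillating periodic solution of $p'(s)=I(1-e^{p(s-d)})$. It is not constant, and its period $\varpi$ exceeds $2d$. For every $S>0$,
\[
\sup_{\delta\leq t\leq T}\ \inf_{\phi\in\R}\ \sup_{0\leq s\leq S}\Big|\rho^N\Big(t+\frac s{\sqrt K}\Big)-re^{p(\phi+s)}\Big|\longrightarrow0\quad\text{in probability}.
\]
\item In both cases $\Zb(t)\to rt$ uniformly on $[0,T]$, and $\Lambda^N$ converges to the law of the McKean--Vlasov process with reset law
\[
\nu=\frac1\varpi\int_0^\varpi e^{p(s)}\delta_{p(s)}\diff s,
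\]
both in probability. The spike trains of any fixed number of neurons are asymptotically independent. Their limiting law on $[0,T]$ is equivalent to that of a Poisson process.
\end{enumerate}
\end{theorem}
\begin{proof}
We check Assumption~(SC-d) with $\Gamma$ the orbit of $p$. For $d=0$ the equation is $Q'=I(1-e^Q)$ and this is immediate. For $0<Id\leq\pi/2$ it is (W1).

Let $Id>\pi/2$. On $[0,d]$ one has $Q(s)=Q(0)+Is$. This segment is strictly increasing, so (W3) applies to it. By (W2), the annulus reduces to the planar curve of $p$.

Stability and attraction pass from the plane to the space of segments. Indeed, the pair $(y(s),y(s-1))$ determines $(y(s),y'(s))$. A solution defined on $\R$ which stays on the curve cannot pause at an extremum, since it would have been at the origin one unit of time earlier. It is therefore a translate of the periodic solution. If stability or attraction failed for segments, Ascoli's theorem would produce a solution on $\R$ which stays on the curve and has a segment outside $\Gamma$, a contradiction.

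Theorem~\ref{ThMF} now gives (1), (2) and the convergences in (3). The neurons are exchangeable, so the convergence of $\Lambda^N$ to a deterministic limit implies asymptotic independence; see Sznitman~\cite[Proposition~2.2]{Sznitman}. The last assertion holds because $L_T$ is positive.
\end{proof}

The independence in (3) refers to $\P$, which includes the choice of the graph. By Markov's inequality, each convergence in probability also holds conditionally on the graph, for graphs in a set of probability tending to $1$. The threshold and the profile $p$ do not depend on $J$, $\lambda$, $c$ or the initial law.

\subsection{Correlations on the fast time scale}
The oscillation can be read in the spikes themselves.

\begin{proposition}[Cross-Correlogram]
Let $Id>\pi/2$ and let $\varphi$ be continuous with compact support. Then, in probability,
\[
\frac{\sqrt K}{TN^2}\sum_{i\neq j}\int_0^T\!\!\int_0^T\varphi\big(\sqrt K(t-s)\big)\diff Z_i(s)\diff Z_j(t)\longrightarrow r^2\int_\R\varphi(u)\chi(u)\diff u,
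\]
where $\chi(u)=\varpi^{-1}\int_0^\varpi e^{p(s)+p(s+u)}\diff s$ is periodic and not constant.
\end{proposition}
\begin{proof}
Since $\P(\tau_N=T)\to1$, Relation~\eqref{stopped} shows that adding the terms $i=j$ changes the left side by $O(\kappa/N)$. With these terms it equals
\[
\frac1{\kappa T}\iint_{[0,\kappa T]^2}\varphi(u'-u)\,\mathfrak m(\diff u)\,\mathfrak m(\diff u'),
\]
where
\[
\mathfrak m([0,u])=\kappa\Zb(u/\kappa)=r\int_0^ue^{q^N(s/\kappa)}\diff s+M^N(u/\kappa).
\]
Cut the range of $u$ into intervals of length $\varpi$. By~\eqref{stopped}, each contributes a bounded amount to the double integral. For those contained in $[\kappa\delta,\kappa(T-\delta)]$, the contribution converges uniformly to $\varpi r^2\int\varphi\chi$, by Theorem~\ref{ThOsc}(2) and Proposition~\ref{tight}. Letting $\delta\to0$ gives the limit.

The mean of $e^p$ is $1$, so the mean of $\chi$ is $1$. By Jensen's inequality, $\chi(0)>1$.
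\end{proof}

Thus, for $Id>\pi/2$, the network runs through a number of cycles of order $\sqrt K$ per unit of time, and a fraction of order $1/\sqrt K$ of the neurons fires in each cycle. Spike trains are independent on the time scale of the cells, while their correlations on the synaptic time scale oscillate without damping. This is the synchronous irregular state.

\appendix
\section*{Appendix}

\subsection*{Maximal Inequalities}
The following estimates are standard consequences of chaining and of Yurinskii's martingale method.

\begin{lemma}\label{chain}
There is a universal constant $c_0$ with the following properties.
\begin{enumerate}
\item Let $G$ be a c\`adl\`ag process and $V$ a non-decreasing function, both null at $0$. Assume that $\E(e^{\gamma(G(t)-G(s))})\leq e^{\gamma^2(V(t)-V(s))/2}$ for all $\gamma\in\R$ and $s\leq t\leq T$. Then $\E\exp(\|G\|_T^2/(c_0v))\leq2$ for every $v>0$ with $v\geq V(T)$.
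\item Let $(\xi_j)$ be finitely many independent centered variables with $|\xi_j|\leq\eps$. Let $f_j$ be non-decreasing c\`adl\`ag functions with $f_j(0)=0$ and $f_j(T)=n_j$. Then $\Sigma=\|\sum_j\xi_jf_j\|_T$ satisfies, for $\gamma>0$,
\begin{align}
\E(\Sigma^4)&\leq64c_0^2\Big[\Big(\sum_jn_j^2\E(\xi_j^2)\Big)^2+\eps^2\sum_jn_j^4\E(\xi_j^2)\Big],\label{max4}\\
\E(e^{\gamma\Sigma})&\leq\exp\Big(\gamma\E(\Sigma)+\gamma^2\sum_jn_j^2e^{2\gamma\eps n_j}\E(\xi_j^2)\Big).\label{maxexp}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
For the pseudo-distance $|V(t)-V(s)|^{1/2}$, the interval $[0,T]$ is covered by at most $1+V(T)/\rho^2$ balls of radius $\rho$. Assertion~(1) is then Dudley's bound in the sub-Gaussian Orlicz norm~\cite[Corollary~2.2.5]{vdVW}.

By symmetrization~\cite[Section~2.3]{vdVW}, the $\xi_j$ may be multiplied by independent random signs at the cost of a factor $16$ in $\E(\Sigma^4)$. Given $(\xi_j)$, assertion~(1) applies with $V(t)=\sum_j\xi_j^2f_j(t)^2$, by Hoeffding's lemma. Hence $\E(\Sigma^4)\leq64c_0^2\E(V(T)^2)$, and expanding the square gives~\eqref{max4}.

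As a function of $\xi_j$, $\Sigma$ is Lipschitz with constant $n_j$. Reveal the $\xi_j$ one at a time. The $j$th martingale increment of $\Sigma$ is bounded by $2\eps n_j$ and has conditional variance at most $n_j^2\E(\xi_j^2)$. The inequality $e^x\leq1+x+x^2e^{|x|}$ gives~\eqref{maxexp}.
\end{proof}

\subsection*{Pseudo-Orbits}

\begin{lemma}\label{shadow}
Assume (SC-d). For all $\eps,S>0$ there exist $\delta>0$ and $S_0$ with the following property. Let $v$ be c\`adl\`ag on $[0,\bar s]$, equal to $-\infty$ at negative times, and such that
\begin{equation}\label{pseudo}
v(s)=Q(0)+\int_0^s\Psi(v(u-d))\diff u+\eta(s),
\end{equation}
where $|\eta(0)|\leq\delta$ and $|\eta(s)-\eta(s')|\leq\delta$ for $|s-s'|\leq1$. Then $|v-Q|\leq\eps$ on $[0,S_0\wedge\bar s]$. Moreover, for each $s\in[S_0,\bar s]$ there is a trajectory $p$ of $\Gamma$ such that $|v(s+u)-p(u)|\leq\eps$ for $0\leq u\leq S\wedge(\bar s-s)$.
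\end{lemma}
\begin{proof}
Since $\Psi$ is locally Lipschitz, Gronwall's lemma gives the following comparison. Suppose that the segment of $v$ at a time $s\geq d$ is within $\eps'$ of the initial segment of a solution of~\eqref{LV} which stays in a fixed bounded set. Then the two functions stay within $C_{S'}(\eps'+\delta)$ for a time $S'$, provided this number is less than $1$. In the same way, $|v-Q|\leq C_{S_0}\delta$ on $[0,S_0\wedge\bar s]$ for small $\delta$.

Choose $\eps_1$ so that $3C_S\eps_1<\min(\eps,1)$ and the closed $\eps_1$-neighborhood of $\Gamma$ lies in its basin of attraction. Choose $\eps_2\leq\eps_1$ so that the solutions starting within $2\eps_2$ of $\Gamma$ stay within $\eps_1$ of it. By Ascoli's theorem, their segments at time $d$ lie in a compact subset of the basin. As $\Gamma$ is stable, they converge to it uniformly. Take $S_1>d$ such that they are all within $\eps_2/2$ of $\Gamma$ at time $S_1$. Take $S_0\geq d$ such that the segment of $Q$ at time $S_0$ is within $\eps_2/2$ of $\Gamma$.

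For small $\delta$, the segment of $v$ at time $S_0$ is within $\eps_2$ of $\Gamma$. Suppose that this holds at some time $s$. The segment is within $(d+1)\delta$ of the continuous function $u\mapsto v(s+u)-\eta(s+u)+\eta(s)$. Compare $v$ with the solution starting from this function. If $\delta$ is small enough, independently of $s$, the segments of $v$ stay within $2\eps_1$ of $\Gamma$ up to time $s+S_1$, and at that time they are again within $\eps_2$.

By induction, the segments of $v$ stay within $2\eps_1$ of $\Gamma$ on $[S_0,\bar s]$. A last comparison, with a trajectory of $\Gamma$ and $\delta\leq\eps_1$, completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BAG} G.~Ben Arous and A.~Guionnet, \emph{Large deviations for Langevin spin glass dynamics}, Probab. Theory Related Fields \textbf{102} (1995), 455--509.
\bibitem{BeH} M.~Bena\"im and M.~W. Hirsch, \emph{Asymptotic pseudotrajectories and chain recurrent flows, with applications}, J. Dynam. Differential Equations \textbf{8} (1996), 141--176.
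\bibitem{vdBJ} J.~B. van den Berg and J.~Jaquette, \emph{A proof of Wright's conjecture}, J. Differential Equations \textbf{264} (2018), 7412--7462.
\bibitem{Brunel} N.~Brunel, \emph{Dynamics of sparsely connected networks of excitatory and inhibitory spiking neurons}, J. Comput. Neurosci. \textbf{8} (2000), 183--208.
\bibitem{BH} N.~Brunel and V.~Hakim, \emph{Fast global oscillations in networks of integrate-and-fire neurons with low firing rates}, Neural Comput. \textbf{11} (1999), 1621--1671.
\bibitem{BH08} N.~Brunel and V.~Hakim, \emph{Sparsely synchronized neuronal oscillations}, Chaos \textbf{18} (2008), 015113.
\bibitem{BHa} N.~Brunel and D.~Hansel, \emph{How noise affects the synchronization properties of recurrent networks of inhibitory neurons}, Neural Comput. \textbf{18} (2006), 1066--1110.
\bibitem{CCR} M.~J. C\'aceres, J.~A. Ca\~nizo, and A.~Ramos-Lora, \emph{On the asymptotic behavior of the NNLIF neuron model for general connectivity strength}, arXiv:2401.13534.
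\bibitem{CaR} S.~Cardanobile and S.~Rotter, \emph{Multiplicatively interacting point processes and applications to neural modeling}, J. Comput. Neurosci. \textbf{28} (2010), 267--284.
\bibitem{CR} J.~A. Carrillo and P.~Roux, \emph{Nonlinear partial differential equations in neuroscience: from modelling to mathematical theory}, arXiv:2501.06015.
\bibitem{CMP} S.-N. Chow and J.~Mallet-Paret, \emph{Integral averaging and bifurcation}, J. Differential Equations \textbf{26} (1977), 112--159.
\bibitem{CTV} Q.~Cormier, E.~Tanr\'e, and R.~Veltz, \emph{Hopf bifurcation in a mean-field model of spiking neurons}, Electron. J. Probab. \textbf{26} (2021).
\bibitem{DLZ} A.~Dembo, E.~Lubetzky, and O.~Zeitouni, \emph{Universality for Langevin-like spin glass dynamics}, Ann. Appl. Probab. \textbf{31} (2021), 2864--2880.
\bibitem{DL} S.~Ditlevsen and E.~L\"ocherbach, \emph{Multi-class oscillating systems of interacting neurons}, Stochastic Process. Appl. \textbf{127} (2017), 1840--1869.
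\bibitem{Erny} X.~Erny, \emph{Annealed limit for a diffusive disordered mean-field model with random jumps}, arXiv:2210.13128.
\bibitem{Gerstner} W.~Gerstner, \emph{Population dynamics of spiking neurons: fast transients, asynchronous states, and locking}, Neural Comput. \textbf{12} (2000), 43--89.
\bibitem{IRSS} K.~Ikeda, P.~Roux, D.~Salort, and D.~Smets, \emph{Theoretical study of the emergence of periodic solutions for the inhibitory NNLIF neuron model with synaptic delay}, Math. Neurosci. Appl. \textbf{2} (2022), no.~4.
\bibitem{JS} J.~Jacod and A.~N. Shiryaev, \emph{Limit theorems for stochastic processes}, 2nd ed., Springer, 2003.
\bibitem{Jaquette} J.~Jaquette, \emph{A proof of Jones' conjecture}, J. Differential Equations \textbf{266} (2019), 3818--3859.
\bibitem{Jolivet} R.~Jolivet, A.~Rauch, H.-R. L\"uscher, and W.~Gerstner, \emph{Predicting spike timing of neocortical pyramidal neurons by simple threshold models}, J. Comput. Neurosci. \textbf{21} (2006), 35--49.
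\bibitem{Jones} G.~S. Jones, \emph{The existence of periodic solutions of $f'(x)=-\alpha f(x-1)\{1+f(x)\}$}, J. Math. Anal. Appl. \textbf{5} (1962), 435--450.
\bibitem{KY} J.~L. Kaplan and J.~A. Yorke, \emph{On the stability of a periodic solution of a differential delay equation}, SIAM J. Math. Anal. \textbf{6} (1975), 268--282.
\bibitem{Kurtz} T.~G. Kurtz, \emph{Averaging for martingale problems and stochastic approximation}, Applied stochastic analysis, Lecture Notes in Control and Inform. Sci., vol.~177, Springer, 1992, 186--209.
\bibitem{Lerchner} A.~Lerchner, C.~Ursta, J.~Hertz, M.~Ahmadi, P.~Ruffiot, and S.~Enemark, \emph{Response variability in balanced cortical networks}, Neural Comput. \textbf{18} (2006), 634--659.
\bibitem{MV1} J.~MacLaurin and P.~Vilanova, \emph{The hydrodynamic limit of neural networks with balanced excitation and inhibition}, arXiv:2412.17273.
\bibitem{MV2} J.~MacLaurin and P.~Vilanova, \emph{The kinetic limit of balanced neural networks}, arXiv:2505.18481.
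\bibitem{PRS} P.~Pfaffelhuber, S.~Rotter, and J.~Stiefel, \emph{Mean-field limits for non-linear Hawkes processes with excitation and inhibition}, Stochastic Process. Appl. \textbf{153} (2022), 57--78.
\bibitem{RS} C.~Rieutord and D.~Salort, \emph{Asymptotic dynamics of inhibitory networks for the NNLIF model in the large-delay limit}, arXiv:2606.17611.
\bibitem{RT} Ph.~Robert and J.~Touboul, \emph{On the dynamics of random neuronal networks}, J. Stat. Phys. \textbf{165} (2016), 545--584; arXiv:1410.4072.
\bibitem{Stiefel} J.~Stiefel, \emph{Mean-field limits for non-linear Hawkes processes with inhibition on a Erd\H{o}s--R\'enyi-graph}, arXiv:2207.02655.
\bibitem{Sznitman} A.-S. Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Math., vol.~1464, Springer, 1991.
\bibitem{Touboul} J.~Touboul, \emph{Universality in randomly connected neural networks: old and new on a conjecture of Geman and Hwang}, arXiv:2610.38893.
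\bibitem{vdVW} A.~W. van der Vaart and J.~A. Wellner, \emph{Weak convergence and empirical processes}, Springer, 1996.
\bibitem{vVS} C.~van Vreeswijk and H.~Sompolinsky, \emph{Chaotic balanced state in a model of cortical circuits}, Neural Comput. \textbf{10} (1998), 1321--1371.
\end{thebibliography}

\end{document}
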